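\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Le}{L^2_{\rm even}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sinc}{sinc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness of solitary waves and existence of sonic waves in particle lattices with power-law forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solitary waves of arbitrary amplitude in a chain of particles in which every pair interacts through the potential $r^{-\alpha}$, with $\alpha>1$. We prove that above a speed $c_*$ independent of $\alpha$, each supersonic speed carries exactly one solitary wave up to translation. This wave is non-degenerate and depends analytically on its speed. The sound speed diverges as $\alpha\to1$ and as $\alpha\to\infty$, so the result classifies all supersonic solitary waves when $\alpha$ is near $1$ or large. We also show that for $1<\alpha<\frac43$ there is a solitary wave that travels exactly at the sound speed. It is unique when $\alpha$ is near $1$.
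\end{abstract}

\section{Introduction}

This paper concerns the classification of solitary waves for the system
\begin{equation}\label{e:sys}
\ddot x_j=-\alpha\sum_{m=1}^\infty\Bigl((x_{j+m}-x_j)^{-\alpha-1}-(x_j-x_{j-m})^{-\alpha-1}\Bigr),\qquad j\in\Z,
\end{equation}
where $\alpha>1$. By a \emph{solitary wave} of speed $c$ we mean a solution with $x_j<x_{j+1}$ that has the form
\begin{equation}\label{e:ansatz}
x_j(t)=j-U(j-ct),\qquad 0\ne W=U'\in L^2(\R).
\end{equation}
No sign, symmetry or smallness of $W$ is assumed. The sound speed of the lattice is
\[
c_\alpha=\sqrt{\alpha(\alpha+1)\zeta_\alpha},\qquad \zeta_\alpha=\sum_{m\ge1}m^{-\alpha}.
\]

Ingimarson and Pego \cite{IP24} derived fractional KdV equations for long waves in \eqref{e:sys}, and found explicit solitary waves in the Calogero--Moser case $\alpha=2$. In \cite{IP} they constructed small solitary waves for $\frac43<\alpha<3$ and $c$ slightly above $c_\alpha$. Those waves are positive, smooth, analytic in $c$, and unique among even profiles near a rescaled ground state of the long-wave equation. Their unimodality was left open. Akpan and Wright \cite{AW} obtained small waves for long-range lattices in the KdV regime. For $\alpha>\frac32$, Herrmann, Matthies and Meyer \cite{HMM} found unimodal waves with any prescribed norm $\|W\|_{L^2}\in(0,1)$ by constrained maximization. Their waves become arbitrarily fast as the norm tends to $1$, but they are not shown to be unique.

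Global uniqueness theorems are available for the long-wave equations \cite{AT,FL,FW}. For chains with singular nearest-neighbor forces, the limit of high speed was analyzed in \cite{FM,HM15}, and Herrmann and Matthies \cite{HM17} proved local uniqueness in that limit.

Our main aim is to prove global uniqueness for \eqref{e:sys}. We show that it holds throughout the parameter region $\alpha>1$, $c\ge c_\alpha$, except possibly on a compact subset. In particular, if $\alpha$ is near $1$ or large, then all supersonic waves lie on a single analytic curve. Our second aim is to treat the range $1<\alpha<\frac43$, where the long-wave equation has no solitary waves of finite energy. There the lattice turns out to have a wave for every $c\ge c_\alpha$, including $c=c_\alpha$. The proofs also yield existence and unimodality for all $\alpha>1$ and $c>c_\alpha$.

We deduce uniqueness from a spectral gap for the linearized profile equation. The gap must be proved at an arbitrary wave, about which nothing is known in advance. The starting point is that the linearization is nonnegative on odd functions, which limits the stiffness of the chain away from the crest. When $\alpha$ is near $1$, distant neighbors are not a small perturbation even at high speed, because they supply nearly all of $c_\alpha^2$. We control them by a Pohozaev inequality for the lattice, with constants independent of $\alpha$. The same inequality produces the sonic waves.

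Section~\ref{s:prelim} fixes notation, and Section~\ref{s:eq} contains the profile equation and the main theorem. In Section~\ref{s:apriori} we establish properties shared by all waves. The spectral gap and uniqueness are proved in Section~\ref{s:gap}, and existence in Section~\ref{s:exist}.

The constant $c_*$ comes from a compactness argument and is not explicit. We do not decide uniqueness in the remaining region $c_\alpha\le c<c_*$, nor the existence of sonic waves for $\frac43\le\alpha<\frac32$.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and use the unitary Fourier transform. As in \cite{HML,IP}, let
\[
\A_hw(z)=\frac1h\int_{-h/2}^{h/2}w(z+y)\,dy .
\]
This operator is nonexpansive on $L^p$ and has symbol $\sinc(hk/2)$. For integers $m\ge1$, the maps $\A_m\colon H^k\to H^{k+1}$ are bounded uniformly in $m$, and $\A_mw$ is the mean of $m$ translates of $\A_1w$. On functions that are odd about a point $\lambda$, regarded as functions on $(\lambda,\infty)$, the operator $\A_h$ acts by a nonnegative symmetric kernel.

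We call $w$ \emph{unimodal} if it is even, nonnegative, and nonincreasing on $(0,\infty)$. In that case $\A_hw$ is unimodal, $\A_hw(0)$ is nonincreasing in $h$, and
\begin{equation}\label{e:uni}
w(z)\le\frac h{2z}\,\A_hw(0)\qquad\text{for }0<z\le h/2 .
\end{equation}

Put $\mu=\alpha-1$ and $\beta=\alpha+2$. For $t<\beta$ define $f$, $g$ and $H$ by
\[
f'(t)=(1-t/\beta)^{-\beta},\quad f(0)=0,\qquad g(t)=f(t)-t,\qquad H(t)=tg(t).
\]
Let $F$ and $G$ be the primitives of $f$ and $g$ that vanish at $0$. For $\alpha=\infty$ we set $f(t)=e^t-1$ and $\zeta_\infty=1$. We have $g(t)>0$ for $t\ne0$, the Maclaurin coefficients of $f'$ are positive, $f''(0)=1$, and $\log f'$ is convex. Hence for $0\le t<\beta$ and $0\le\theta\le1$,
\begin{equation}\label{e:f}
g(t)\ge\tfrac12t^2,\qquad G(t)\le\tfrac13H(t),\qquad f'(\theta t)\le f'(t)^\theta .
\end{equation}
With $b(t)=1-t/\beta$, direct integration and $\beta>3$ give
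\begin{equation}\label{e:b}
f\ge bf'-1,\qquad F\le\tfrac92b^2f',\qquad \log f'(t)\le t/b(t)\qquad\text{on }[0,\beta).
\end{equation}
On $[0,1]$, the derivatives $f''$ and $f'''$ are bounded independently of $\alpha$. Finally, $\sqrt H$ is convex on $[0,\beta)$. Indeed $H=\sum_{k\ge3}h_kt^k$ with $h_k>0$, so $\sqrt H$ is the $\ell^2$ norm of the nonnegative convex functions $\sqrt{h_k}\,t^{k/2}$.

\section{Equations for solitary-wave profiles}\label{s:eq}

\subsection{The normalized profile equation}

Insert \eqref{e:ansatz} in \eqref{e:sys} and integrate once, as in \cite[Sec.~3]{IP}. This gives
\[
c^2W=\sum_{m\ge1}\alpha m^{-\alpha}\A_m\bigl((1-\A_mW)^{-\alpha-1}-1\bigr).
\]
There is no constant of integration, since both sides belong to $L^2$. Set
\[
u=\beta W,\qquad \tau=\frac{\alpha(\alpha+1)}{c^2},\qquad a_m=\tau m^{-\alpha}.
\]
We always assume $c\ge c_\alpha$, which means $\sum a_m=\tau\zeta_\alpha\le1$. Solitary waves correspond exactly to nonzero $u\in L^2$ with $\sup\A_1u<\beta$ that satisfy
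\begin{equation}\label{e:main}
u=\sum_{m\ge1}a_m\A_mf(r_m),\qquad r_m=\A_mu .
\end{equation}
We call such a function a \emph{profile}. We abbreviate $r=r_1$ and $M=r(0)$.

Separating the linear terms, we can write \eqref{e:main} as
\begin{equation}\label{e:s}
(I-\J)u=s,\qquad \J=\sum a_m\A_m^2,\qquad s=\sum a_m\A_mg(r_m).
\end{equation}
The convolution kernel of $\J$ is $\sum a_mm^{-2}(m-|z|)_+$. It is positive and strictly decreasing in $|z|$. The symbol of $I-\J$ and the associated norm are
\[
\psi(k)=1-\sum a_m\sinc^2(mk/2),\qquad \|w\|_\psi^2=\int\psi|\hat w|^2\,dk .
\]
Note that $0<\psi(k)\le1$ for $k\ne0$. The linearization of \eqref{e:main} is $I-\T_u$, where $\T_u=\sum a_m\A_mf'(r_m)\A_m$. Its quadratic form on $L^2$ is
\begin{equation}\label{e:Q}
Q_u(w)=\|w\|_\psi^2-\sum a_m\int g'(r_m)(\A_mw)^2 .
\end{equation}
We call the wave \emph{non-degenerate} if the kernel of $I-\T_u$ in $L^2$ is spanned by $u'$.

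\subsection{Main result}

\begin{theorem}\label{t:main}
There is an absolute constant $c_*$ such that the following hold for all $\alpha>1$ and $c\ge c_\alpha$.
\begin{itemize}
\item[(i)] For every solitary wave of speed $c$, the function $W$ is positive and lies in $H^\infty$. After a translation it is even, with $W'<0$ on $(0,\infty)$.
\item[(ii)] If $c\ge c_*$, there is at most one solitary wave of speed $c$ up to translation. It is non-degenerate, and $Q_u$ has Morse index one.
\item[(iii)] A solitary wave of speed $c$ exists if $c>c_\alpha$.
\item[(iv)] A solitary wave of speed $c_\alpha$ exists if $\alpha<\frac43$. None exists if $\alpha\ge\frac32$.
\end{itemize}
Moreover, on $(\max(c_\alpha,c_*),\infty)$ the unique even wave $W_c\in H^1$ is an analytic function of $c$.
\end{theorem}

Since $c_\alpha\to\infty$ both as $\alpha\to1$ and as $\alpha\to\infty$, the condition $c\ge c_*$ is automatic at both ends of the range of exponents.

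\begin{corollary}
There exist $\alpha_->1$ and $\alpha_+<\infty$ with the following properties. If $1<\alpha\le\alpha_-$, then \eqref{e:sys} has exactly one solitary wave, up to translation, for each $c\ge c_\alpha$. If $\alpha\ge\alpha_+$, it has exactly one for each $c>c_\alpha$ and none for $c=c_\alpha$. All these waves are non-degenerate, and $c\mapsto W_c$ is analytic on $(c_\alpha,\infty)$.
\end{corollary}

\section{Positivity, symmetry and a priori bounds}\label{s:apriori}

\subsection{Estimates for Fourier multipliers}

Besides $\psi$, we will need the symbol
\[
\chi(k)=\sum a_m\sinc(mk/2)\bigl(\sinc(mk/2)-\cos(mk/2)\bigr).
\]

\begin{lemma}\label{l:symbol}
Let $\mu<\frac12$. With an absolute constant $C$,
\begin{equation}\label{e:psi}
\psi(k)\ge C^{-1}\min(1,|k|)^\mu,\qquad |\chi(k)|\le C\tau\psi(k).
\end{equation}
Suppose further that $2<p\le\infty$ and $\gamma:=1-\mu-2/p\ge\gamma_0>0$. Put $1/q=1-2/p$. Then, with $C$ depending only on $\gamma_0$,
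\begin{equation}\label{e:sob}
\|\psi^{-1}\sinc^2(mk/2)\|_q\le Cm^{-\gamma},\qquad \|\A_mw\|_p^2\le Cm^{-\gamma}\|w\|_\psi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau\le1/\zeta_\alpha$, we have $\psi\ge\zeta_\alpha^{-1}\sum m^{-\alpha}(1-\sinc^2(mk/2))$. The last factor is bounded below when $m|k|\ge1$. For $0<|k|\le1$ we have $\sum_{m|k|\ge1}m^{-\alpha}\ge(|k|/2)^\mu/\mu$, while $\zeta_\alpha\le2/\mu$. This proves the lower bound on $\psi$. The bound on $\chi$ follows from
\[
|\chi(k)|\le C\tau\sum m^{-\alpha}\min\bigl(m^2k^2,|mk|^{-1}\bigr)\le C\tau\min(1,|k|)^\mu .
\]
For the first estimate in \eqref{e:sob}, use $\psi^{-1}\le C(1+|k|^{-\mu})$, rescale $k$ by $m$, and note that $1-\mu q\ge\gamma_0$. The second then follows from the inequalities of Hausdorff--Young and H\"older.
\end{proof}

\subsection{Positivity, regularity and symmetry}

\begin{proof}[Proof of Theorem~\ref{t:main} (nonexistence in (iv))]
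For any profile, $s$ is nonnegative and nonzero. It is integrable because $g(r_m)\le Cr_m^2$. So $\hat s$ is continuous with $\hat s(0)>0$. If $c=c_\alpha$ and $\alpha\ge\frac32$, then
\[
\psi(k)\le \sum m^{-3/2}\min(m^2k^2,1)\le C|k|^{1/2}.
\]
Hence $\hat u=\hat s/\psi$ is not in $L^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Constants in this proof may depend on the wave. If $u\in H^k$, then $f(r_m)$ is bounded in $H^{k+1}$ uniformly in $m$, so $u\in H^{k+2}$ by \eqref{e:main}. Thus $u\in H^\infty$. Since $\J^j\to0$ strongly in $L^2$, equation \eqref{e:s} gives $u=\sum_{j\ge0}\J^js\ge\J s>0$.

For symmetry we use moving planes in the integral form of Chen, Li and Ou \cite{CLO}. Given $\lambda\in\R$, write $w^\lambda(z)=w(2\lambda-z)$ and $d=u-u^\lambda$. Then
\begin{equation}\label{e:d}
(I-\J)d=\sum a_m\A_m\bigl(g(r_m)-g(r_m^\lambda)\bigr),\qquad r_m-r_m^\lambda=\A_md .
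\end{equation}
Let $d_\pm$ be the positive and negative parts of $d$ on $(\lambda,\infty)$, extended to be odd about $\lambda$. Define
\[
E_m=\{z>\lambda:\A_md(z)>0\},\qquad \omega(\lambda)=\sum a_m\|r_m\|_{L^2(E_m)} .
\]
Test \eqref{e:d} with $d_+$. Since $\ip{d_+,\J d_-}\ge0$, and $\A_md\le\A_md_+$ on $(\lambda,\infty)$, we get
\[
\|d_+\|_\psi^2\le2\sum a_m\int_{E_m}g'(r_m)(\A_md_+)^2\le C\omega(\lambda)\|d_+\|_\psi^2 .
\]
Here we used $g'(r_m)\le Cr_m$ and $\|\A_mw\|_4\le C\|w\|_\psi$. The latter is clear if $c>c_\alpha$. If $c=c_\alpha$, then $\mu<\frac12$ by the preceding proof, and \eqref{e:sob} applies.

Thus $d\le0$ on $(\lambda,\infty)$ whenever $\omega(\lambda)$ is small, and in particular for large $\lambda$. Let $[\lambda_0,\infty)$ be the maximal half-line of values of $\lambda$ for which $d\le0$ on $(\lambda,\infty)$. Here $\lambda_0$ is finite, because $u$ cannot be monotone on $\R$. Suppose $d\not\equiv0$ at $\lambda=\lambda_0$. Then \eqref{e:d} gives $d\le\J d<0$ on $(\lambda_0,\infty)$, so $\A_md<0$ there for every $m$. By dominated convergence $\omega(\lambda)\to0$ as $\lambda\to\lambda_0$, which contradicts maximality.

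So after a translation $u$ is unimodal. Differentiating \eqref{e:main}, we find $-u'=\T_u(-u')\ge\J(-u')>0$ on $(0,\infty)$.
\end{proof}

From now on all profiles are taken to be even. The next lemma is a Perron--Frobenius argument of the kind used in \cite{FL}.

\begin{lemma}\label{l:odd}
For odd $w\in L^2$ we have $Q_u(w)\ge0$, with equality only for multiples of $u'$. Consequently
\begin{equation}\label{e:stiff}
\tau f'(r(z))\le\tfrac32z^{-2}\qquad\text{for }0<z\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
On odd functions, $\T_u$ acts by a symmetric kernel $K$ on $(0,\infty)^2$. This kernel dominates that of $\J$, so it is positive. The function $h=-u'$ is positive on $(0,\infty)$ and satisfies $\T_uh=h$. Therefore
\[
Q_u(w)=\int_0^\infty\!\!\int_0^\infty K(y,z)h(y)h(z)\Bigl(\frac{w(y)}{h(y)}-\frac{w(z)}{h(z)}\Bigr)^2dy\,dz ,
\]
which proves the first claim. Now let $w$ be the odd extension of $\one_{(1/2-z,\,1/2+z)}$. Then $\|w\|_2^2=4z$, and $\A_1w(y)=2y$ for $|y|\le z$. Keeping only the term $m=1$ of $\T_u$, we obtain $4z\ge\frac83z^3\tau f'(r(z))$.
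\end{proof}

\subsection{Estimates at the crest and compactness}

Denote the contribution of the distant neighbors by $v=\sum_{m\ge2}a_m\A_mf(r_m)$, and put
\[
e=2\tau f(r(\tfrac12))+4v(0).
\]

\begin{lemma}\label{l:crest}
Every profile satisfies $M\le u(0)\le2M$ and
\begin{gather}
|r''+2\tau f(r)|\le e\qquad\text{on }[-\tfrac14,\tfrac14],\label{e:ode}\\
\bigl|2\tau F(M)-\tfrac12r'(\tfrac14)^2\bigr|\le M\bigl(e+2\tau f(r(\tfrac14))\bigr).\label{e:energy}
\end{gather}
In particular $\tau F(M)\le CM^2$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
For unimodal $w$ we have $\A_mw(\frac12)\ge\frac12\A_mw(0)$. So \eqref{e:main} gives $u(0)\ge M\ge u(\frac12)\ge\frac12u(0)$. Next,
\[
m(\A_1\A_mw)''(z)=\sum_\pm\Bigl(w\bigl(z\pm\tfrac{m+1}2\bigr)-w\bigl(z\pm\tfrac{m-1}2\bigr)\Bigr).
\]
If $m\ge2$ and $|z|\le\frac14$, all four arguments have modulus at least $m/8$. By \eqref{e:uni} it follows that $|(\A_1v)''(z)|\le4v(0)$. The term $m=1$ of \eqref{e:main} contributes $\tau[f(r(z+1))+f(r(z-1))-2f(r(z))]$ to $r''$. This proves \eqref{e:ode}.

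Multiplying by $r'$, integrating over $[0,\frac14]$, and using $F(t)\le tf(t)$, we get \eqref{e:energy}. Finally $|r'|\le u(0)$, and \eqref{e:uni} gives $e\le4u(0)$ and $\tau f(r(\frac14))\le2u(0)$.
\end{proof}

\begin{lemma}\label{l:compact}
Let $u_n$ be profiles with parameters $(\alpha_n,\tau_n)\to(\alpha,\tau)$, where $1<\alpha\le\infty$ and $\tau>0$.
\begin{itemize}
\item[(i)] We have $\limsup M_n<\beta$. A subsequence converges locally uniformly to a unimodal solution $u$ of \eqref{e:main} with the limiting parameters.
\item[(ii)] If $\tau\zeta_\alpha<1$, then $u\ne0$, the subsequence converges in $L^2\cap L^\infty$, and $\T_{u_n}\to\T_u$ in operator norm.
\end{itemize}
\end{lemma}

\begin{proof}
Since $F(t)\ge t^3/6$, Lemma~\ref{l:crest} shows that $M_n$ is bounded. If $\alpha<\infty$, it also keeps $M_n$ away from $\beta$, because $F(t)\to\infty$ as $t\to\beta$. So $u_n$ and $u_n'$ are uniformly bounded by \eqref{e:main}. The weights $a_m$ converge in $\ell^1$, and (i) follows.

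For (ii), let $L=\lim_{z\to\infty}u(z)$. Then $L=\tau\zeta_\alpha f(L)$. On odd functions we have $f'(L)\J\le\T_u\le I$ as quadratic forms, by passing to the limit in Lemma~\ref{l:odd}. Slowly varying odd test functions give $\tau\zeta_\alpha f'(L)\le1$. Since $f$ is strictly convex, $L=0$. By monotonicity $u_n\to u$ uniformly, and hence $\T_{u_n}\to\T_u$ in norm. Also $u\ne0$, because \eqref{e:main} implies $(1-\tau_n\zeta_{\alpha_n})M_n\le CM_n^2$.

Given $\eta>0$, choose $R$ so that $u_n\le\eta$ outside $[-R,R]$ for large $n$. Then $\A_mu_n\le\A_m(u_n\one_{[-R,R]})+\eta$. As $g(t)\le Ct^2$ on the relevant range,
\[
(1-\tau_n\zeta_{\alpha_n})\|u_n\|_2\le\|s_n\|_2\le C\sqrt R+C\eta\|u_n\|_2 .
\]
Taking $\eta$ small, we see that $u_n$ is bounded in $L^2$. It therefore converges in $L^4$, so $s_n$ converges in $L^2$. By \eqref{e:s}, $u_n$ converges in $L^2$ as well.
\end{proof}

\subsection{A Pohozaev inequality}

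Testing \eqref{e:s} with $u$ shows that
\[
D:=\|u\|_\psi^2=\sum a_m\int H(r_m).
\]

\begin{proposition}\label{p:poh}
For every profile and every integer $R\ge2$,
\begin{equation}\label{e:poh}
\Bigl(\frac16-\frac8{\log R}\Bigr)D\le\int\chi|\hat u|^2\,dk+2RMs(0).
\end{equation}
\end{proposition}

\begin{proof}
1. Let $S_mw(z)=\frac12\bigl(w(z+\frac m2)+w(z-\frac m2)\bigr)$. Multiply the derivative of \eqref{e:main} by $u$, and use the identities $u(z)=(S_mu\mp\frac m2r_m')(z\pm\frac m2)$. One integration yields
\[
\tfrac12u^2=\sum a_m\bigl(\A_m(f(r_m)S_mu)-S_mF(r_m)\bigr),
\]
with no constant because both sides are in $L^1$. Integrate this over $\R$ and compare with $\int u^2=\sum a_m\int f(r_m)r_m$. By \eqref{e:f},
\begin{equation}\label{e:virial}
\sum a_m\int f(r_m)(r_m-S_mu)=\sum a_m\int\bigl(\tfrac12H(r_m)-G(r_m)\bigr)\ge\tfrac16D .
\end{equation}
The linear part of $f$ contributes $\int\chi|\hat u|^2$ to the left side.

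2. Put $B_m=\int_{|z|<m/2}H(r_m)$. For $|z|>m/2$, the function $u$ is monotone on $[z-\frac m2,z+\frac m2]$, so $|r_m-S_mu|\le\frac m2|r_m'|$ at $z$. For $|z|<m/2$ we simply use $S_mu\ge0$. Thus
\[
\int g(r_m)(r_m-S_mu)\le B_m+mG(r_m(m/2))\le2B_m .
\]

3. Since $r_m\le M$, we have $B_m\le mM\,[\A_mg(r_m)](0)$. Hence $\sum_{m\le R}a_mB_m\le RMs(0)$.

4. Let $j\le R<m$. The kernel of $\A_{m-j}\A_j$ is a unimodal probability density supported in $[-\frac m2,\frac m2]$, so $r_m(0)\le\A_{m-j}r_j(0)$. Jensen's inequality for $\sqrt H$, followed by Hardy's inequality, gives
\[
\sum_{m>R}H(r_m(0))\le\int_0^\infty\Bigl(\A_h\sqrt{H(r_j)}\,(0)\Bigr)^2dh\le4\int H(r_j).
\]
Now $B_m\le mH(r_m(0))$ and $ma_m\le ja_j$. Therefore
\[
\frac1j\sum_{m>R}a_mB_m\le4a_j\int H(r_j).
\]
Summing over $j\le R$, we get $\sum_{m>R}a_mB_m\le4D/\log R$. Inserting steps 2--4 in \eqref{e:virial} proves \eqref{e:poh}.
\end{proof}

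\section{Spectral analysis and uniqueness}\label{s:gap}

Uniqueness and non-degeneracy will both follow from the next result.

\begin{proposition}\label{p:gap}
There is an absolute constant $c_*$ with the following property. Let $u$ and $\tilde u$ be profiles, possibly equal, with the same $\alpha$ and the same speed $c\ge\max(c_\alpha,c_*)$. Then $Q_u+Q_{\tilde u}$ is positive definite on a subspace of $\Le$ of codimension one.
\end{proposition}

It suffices to consider an arbitrary sequence of such pairs with $c\to\infty$, and to prove the conclusion along a subsequence. We suppress the index, pass to subsequences freely, and use $o(\cdot)$ for limits along the sequence. We may assume $\tau\to\tau_\infty\in[0,1]$. If $\tau_\infty>0$, then $\alpha\to\infty$ by the definition of $\tau$. The cases $\tau_\infty=0$, $0<\tau_\infty<1$ and $\tau_\infty=1$ are treated in turn.

\subsection{The hard-collision limit}

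Suppose $\tau\to0$, with no restriction on $\alpha$. We may assume that either $\mu>\frac16$ throughout or $\mu\le\frac16$ throughout. In the first case $\sum a_m\le C\tau$. In the second case $M<\beta<4$, and $c$ may equal $c_\alpha$.

\begin{lemma}\label{l:shape}
We have $e=o(M)$, and $r(z)/M\to(1-|z|)_+$ for each $z$. Moreover
\begin{equation}\label{e:FM}
4\tau F(M)/M^2\to1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:f} we have $f(t)\le t\int_0^1f'(t)^\theta d\theta$. So \eqref{e:stiff} and monotonicity imply that for each fixed $z\ne0$,
\begin{equation}\label{e:off}
\tau f(r(z))\le C_zM/|\log\tau|=o(M).
\end{equation}

We claim that $v(0)=o(M)$. For $m\ge2$ we have $r_m\le r_2(0)=r(\frac12)$, so the claim follows from \eqref{e:off} if $\mu>\frac16$. If $\mu\le\frac16$, apply \eqref{e:poh} with a large fixed $R$. Since $|\chi|\le C\tau\psi$ and $s(0)\le u(0)\le2M$, we obtain
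\begin{equation}\label{e:DM}
D\le CM^2 .
\end{equation}
Then \eqref{e:sob} with $p=\infty$ gives $r_m(0)\le CMm^{-5/12}$. This is at most $1$ for $m$ beyond some fixed $m_0$. Therefore
\[
v(0)\le m_0\tau f(r(\tfrac12))+C\tau M\sum m^{-17/12}=o(M),
\]
as claimed. In particular $e=o(M)$.

Now $u=\tau\A_1f(r)+o(M)$ uniformly. By \eqref{e:off}, $u(z)=u(0)+o(M)$ for $|z|<\frac12$, and $u(z)=o(M)$ for $|z|>\frac12$. Since $M=\A_1u(0)$, bounded convergence shows that $u(0)/M\to1$. Thus $u(z)/M\to\one_{(-1/2,1/2)}(z)$ for $|z|\ne\frac12$. This gives the limit of $r/M$, and also $r'(\frac14)/M\to-1$. Finally \eqref{e:FM} follows from \eqref{e:energy}.
\end{proof}

\begin{lemma}\label{l:reduce}
Uniformly for $w\in L^2$,
\begin{gather}
Q_u(w)\ge(1-o(1))\|w\|_\psi^2-\tau\int_{-1/4}^{1/4}f'(r)(\A_1w)^2,\label{e:red1}\\
\frac12\int_{-1/4}^{1/4}\bigl((\A_1w)'\bigr)^2\le\int_{-1}^1w^2\le(1+o(1))\|w\|_\psi^2 .\label{e:red2}
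\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{e:red2} follows from $(\A_1w)'=w(\cdot+\frac12)-w(\cdot-\frac12)$. For \eqref{e:red1} we must bound the terms $m\ge2$ of \eqref{e:Q}, together with the part $|z|>\frac14$ of the term $m=1$. Call their sum $E(w)$. In all these terms the argument of $g'$ is at most $r(\frac14)$.

Suppose $\mu>\frac16$. Then $\psi\to1$ uniformly, which gives \eqref{e:red2}. By Lemma~\ref{l:shape}, eventually $r(\frac14)\le\frac78r(\frac18)$. So \eqref{e:f} and \eqref{e:stiff} yield $f'(r(\frac14))\le C\tau^{-7/8}$, and $E(w)\le C\tau^{1/8}\|w\|_2^2$.

Suppose $\mu\le\frac16$. Eventually $r(\frac14)\le\frac45\beta$, so $g'(t)\le Ct$ on the relevant range. Use \eqref{e:sob} with $p=3$, for which $\gamma\ge\frac16$, and recall \eqref{e:DM}. This gives
\[
E(w)\le C\sum a_m\|r_m\|_3\|\A_mw\|_3^2\le C\tau\sum m^{-5/4}\,\|w\|_\psi^2 ,
\]
which proves \eqref{e:red1}. By \eqref{e:sob} with $q=1$, we also have $\int(\psi^{-1}-1)\,dk\le C\tau\sum m^{-2}$. If $\varphi$ is supported in $[-1,1]$, then $\|\hat\varphi\|_\infty\le\|\varphi\|_2$, and so
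\[
\ip{\varphi,w}^2\le\|w\|_\psi^2\int\psi^{-1}|\hat\varphi|^2\le(1+C\tau)\|\varphi\|_2^2\|w\|_\psi^2 .
\]
The choice $\varphi=w\one_{[-1,1]}$ completes the proof of \eqref{e:red2}.
\end{proof}

The width of the crest is measured by
\[
\ell=(2\tau f'(M))^{-1/2}.
\]
Since $F(M)\le\frac12M^2f'(M)$, relation \eqref{e:FM} forces $f'(M)\to\infty$. Together with \eqref{e:b}, it also gives
\begin{equation}\label{e:ell}
\ell\le C\,b(M)/M\le C/\log f'(M)\to0 .
\end{equation}
Let $\tilde M$ and $\tilde\ell$ be the corresponding quantities for $\tilde u$.

\begin{lemma}\label{l:scales}
We have $\tilde\ell/\ell\to1$.
\end{lemma}

\begin{proof}
Uniformly for $t$ between $M$ and $\tilde M$ we have $f'(t)\to\infty$. Hence $bf'\ge(f')^{2/3}\to\infty$ there, and \eqref{e:b} gives
\[
\frac d{dt}\log\frac{F(t)}{t^2}=\frac{f(t)}{F(t)}-\frac2t\ge\frac{2/9-o(1)}{b(t)}=\Bigl(\frac29-o(1)\Bigr)\frac d{dt}\log f'(t).
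\]
Integrate between $M$ and $\tilde M$ and apply \eqref{e:FM} to both profiles. It follows that $f'(\tilde M)/f'(M)\to1$.
\end{proof}

We now magnify the crest. For nearest-neighbor chains, a limiting ODE of the kind found below was used in \cite{HM15,HM17}.

\begin{lemma}\label{l:core}
Suppose $\ell_1/\ell\to1$. Along a subsequence there is $\kappa>0$ such that $Q_u(w)\ge(\kappa-o(1))\|w\|_\psi^2$, uniformly for $w\in\Le$ with $\A_1w(\ell_1)=0$.
\end{lemma}

\begin{proof}
1. Write $b=b(M)$ and $X=1/(4\ell_1)$, and set $y(\xi)=(M-r(\ell_1\xi))/b\ge0$. Then $y(0)=y'(0)=0$. By \eqref{e:ode}, \eqref{e:ell} and $e=o(M)$, we have uniformly on $[0,X]$
\begin{equation}\label{e:y}
y''=\frac{\ell_1^2}{\ell^2}\,\frac\beta{\beta-1}\Bigl((1+y/\beta)^{1-\beta}-b^{\beta-1}\Bigr)+o(\ell).
\end{equation}
The bracket is a positive multiple of $f(r)$, so it is nonnegative. Also $b^{\beta-1}\le f'(M)^{-2/3}\to0$.

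We may assume $\beta\to\beta_\infty\in[3,\infty]$. Then $y\to Y$ in $C^1_{\rm loc}$, where
\[
Y''=\frac{\beta_\infty}{\beta_\infty-1}(1+Y/\beta_\infty)^{1-\beta_\infty},\qquad Y(0)=Y'(0)=0 .
\]
The right side means $e^{-Y}$ if $\beta_\infty=\infty$. The derivative $Y'$ increases to a finite limit $Y'(\infty)$, and
\[
Y'''+VY'=0,\qquad V=(1+Y/\beta_\infty)^{-\beta_\infty}\le1 .
\]

2. Let $V_1(\xi)=2\tau\ell_1^2f'(r(\ell_1\xi))=(\ell_1/\ell)^2(1+y/\beta)^{-\beta}$ on $[0,X]$, and let $V_1=0$ beyond $X$. The error in \eqref{e:y} has integral $o(1)$ over $[0,X]$, so $y'\ge Y'(1)-o(1)$ on $[1,X]$. Since $(1+y/\beta)^{-\beta}\le(1+y/3)^{-3}$, we get $V_1\le C(1+\xi)^{-3}$. By dominated convergence,
\begin{equation}\label{e:V}
\int_0^\infty(1+\xi)|V_1-V|\,d\xi\to0 .
\end{equation}

3. Let $\kappa=Y'(1)/(2Y'(\infty))\in(0,\frac12)$. Suppose $\varphi(1)=0$, and that $\varphi'\in L^2(0,\infty)$ has bounded support. Then $\int_0^1V\varphi^2\le\frac12\int_0^1(\varphi')^2$. On $[1,\infty)$ the function $h=Y'-\frac12Y'(1)$ is bounded below by a positive constant, and it satisfies $-h''\ge Vh/(1-\kappa)$ and $h'(\infty)=0$. Expand $\int_1^\infty(\varphi'-\varphi h'/h)^2\ge0$ and integrate by parts. This gives $\int_1^\infty V\varphi^2\le(1-\kappa)\int_1^\infty(\varphi')^2$. Since $\varphi(\xi)^2\le|\xi-1|\int(\varphi')^2$, we conclude from \eqref{e:V} that
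\[
\int_0^\infty V_1\varphi^2\le(1-\kappa+o(1))\int_0^\infty(\varphi')^2 .
\]

4. Take $\varphi(\xi)=\A_1w(\ell_1\min(\xi,X))$. As $w$ is even, the last inequality becomes
\[
\tau\int_{-1/4}^{1/4}f'(r)(\A_1w)^2\le(1-\kappa+o(1))\,\frac12\int_{-1/4}^{1/4}\bigl((\A_1w)'\bigr)^2 .
\]
Lemma~\ref{l:reduce} finishes the proof.
\end{proof}

By Lemma~\ref{l:scales}, we can apply Lemma~\ref{l:core} with $\ell_1=\ell$ to both $u$ and $\tilde u$. This proves Proposition~\ref{p:gap} in the case $\tau_\infty=0$.

\subsection{The Toda limit}

Suppose $0<\tau_\infty<1$, so that $\alpha\to\infty$. By Lemma~\ref{l:compact}, the profiles converge to limits $u_\infty$ and $\tilde u_\infty$, and in operator norm
\[
\tfrac12(\T_u+\T_{\tilde u})\to\A_1V\A_1,\qquad V=\tfrac12\tau_\infty\bigl(\exp(\A_1u_\infty)+\exp(\A_1\tilde u_\infty)\bigr).
\]
By Lemma~\ref{l:odd}, the limit is at most $I$ on odd functions. So this case of Proposition~\ref{p:gap} follows from the next lemma. Its proof uses the compound kernels of Gantmacher and Krein \cite{GK}. Such arguments were applied to solitary waves by Albert \cite{Al}.

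\begin{lemma}
Let $V$ be even, positive and continuous, with a limit $V(\infty)<1$. Suppose $\A_1V\A_1\le I$ on odd functions. Then for some $\theta<1$ we have $\ip{w,\A_1V\A_1w}\le\theta\|w\|_2^2$ on a subspace of $\Le$ of codimension one.
\end{lemma}

\begin{proof}
In each parity class, the nonnegative operator $K=\sqrt V\A_1^2\sqrt V$ has the same nonzero spectrum as $\A_1V\A_1$, with the same multiplicities. Its essential spectrum lies in $[0,V(\infty)]$. If the conclusion fails, the two largest even eigenvalues of $K$ satisfy $\lambda_0\ge\lambda_1\ge1$. By hypothesis they are then the two largest eigenvalues of $K$. Let $\varphi_0,\varphi_1$ be corresponding orthonormal even eigenfunctions. They are continuous.

Identify the antisymmetric functions on $\R^2$ with functions on $\Omega=\{z_1<z_2\}$. On $L^2(\Omega)$, the operator $K\otimes K$ has norm $\lambda_0\lambda_1$. This is an eigenvalue, with eigenfunction
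\[
\Psi(z_1,z_2)=\varphi_0(z_1)\varphi_1(z_2)-\varphi_1(z_1)\varphi_0(z_2).
\]
Up to positive continuous factors, the kernel of $K\otimes K$ on $\Omega$ is
\[
\Lambda(z_1-y_1)\Lambda(z_2-y_2)-\Lambda(z_1-y_2)\Lambda(z_2-y_1),\qquad\Lambda(z)=(1-|z|)_+ .
\]
It is nonnegative because $\Lambda$ is log-concave, and it is positive at $y=z$. So $|\Psi|$ also maximizes the Rayleigh quotient and is an eigenfunction. Its eigenvalue equation holds pointwise, and shows that $|\Psi|$ vanishes near each of its zeros. The zero set is thus open and closed in $\Omega$. It contains $(-1,1)$, since $\varphi_0$ and $\varphi_1$ are even. Hence $\Psi\equiv0$, a contradiction.
\end{proof}

\subsection{The KdV limit}

Suppose $\tau\to1$, so that $\alpha\to\infty$ and $\sum_{m\ge2}m^4a_m\to0$. Put $\delta^2=1-\tau\zeta_\alpha$. Then $\delta\to0$, and $\delta>0$ because there are no sonic waves for $\alpha\ge\frac32$. We have
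\begin{equation}\label{e:kdvsym}
\psi(k)\ge\delta^2+C^{-1}\min(1,k^2),\qquad \delta^{-2}\psi(\delta k)\to1+\tfrac1{12}k^2,
\end{equation}
where the convergence is locally uniform.

\begin{lemma}
We have $M\le C\delta^2$.
\end{lemma}

\begin{proof}
Let $\eta(z)=(1+\delta^2z^2)^{-1}$. Taylor's formula gives $|\eta-\A_m^2\eta|\le C\delta^2m^4\eta$, and $\A_1\eta$ is comparable to $\eta$. Test \eqref{e:s} with $\eta$, and use $s\ge\frac12\tau\A_1(r^2)$ and the Cauchy--Schwarz inequality. We obtain
\[
C^{-1}\delta\Bigl(\int u\eta\Bigr)^2\le\int s\eta\le C\delta^2\int u\eta .
\]
Hence $\int s\eta\le C\delta^3$. Since $s$ is unimodal, its integral over $|z|<1/\delta$ is at most $C\delta^3$, and $s\le C\delta^4$ elsewhere.

The convolution kernel of $\sum_{j\ge1}\J^j$ is nonnegative with mass at most $\delta^{-2}$. It is bounded by $\int(1-\psi)/\psi\,dk\le C/\delta$, in view of \eqref{e:kdvsym} and $1-\psi\le\min(1,4/k^2)$. Applying these two bounds to the two parts of $s$ in $r=\A_1s+\A_1\sum_{j\ge1}\J^js$, we get $r\le C\delta^2$.
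\end{proof}

By Helly's theorem, $\delta^{-2}u(\xi/\delta)$ converges boundedly and almost everywhere to a unimodal function $V$. Then $V_\delta(\xi):=\delta^{-2}g'(r(\xi/\delta))\to V$ and $\delta^{-4}s(\xi/\delta)\to\frac12V^2$ in the same sense. Passing to the limit in \eqref{e:s} against test functions gives
\[
V-\tfrac1{12}V''=\tfrac12V^2 .
\]
The bounded unimodal solutions of this equation are $0$, $2$ and $V_*=3\operatorname{sech}^2(\sqrt3\,\xi)$.

Let $B_\delta$ and $B$ be the multipliers with symbols $\delta^{-2}\psi(\delta k)$ and $1+k^2/12$. For $w(z)=\delta^{1/2}\varphi(\delta z)$, uniformly in $\varphi$,
\begin{equation}\label{e:Qkdv}
\delta^{-2}Q_u(w)=\ip{\varphi,B_\delta\varphi}-\int V_\delta(\A_\delta\varphi)^2+o(1)\|\varphi\|_2^2 .
\end{equation}
So Lemma~\ref{l:odd} implies $B-V\ge0$ on odd test functions. This rules out $V\equiv2$, and hence $V\le V_*$.

By \eqref{e:kdvsym}, $\A_\delta B_\delta^{-1/2}\to B^{-1/2}$ in operator norm; compare \cite{FP,HML}. The difference $V_\delta-V$ tends to zero in $L^1_{\rm loc}$, and by monotonicity it is uniformly small near infinity. Since $B^{-1/2}$ maps $L^2$ into $L^\infty$, it follows that $B^{-1/2}(V_\delta-V)B^{-1/2}\to0$ in norm. In terms of $\phi=B_\delta^{1/2}\varphi$, we therefore have
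\[
\delta^{-2}Q_u(w)\ge\ip{\phi,(I-K_*)\phi}-o(1)\|\phi\|_2^2,\qquad K_*=B^{-1/2}V_*B^{-1/2}.
\]
With $t=\sqrt3\,\xi$, the eigenvalue problem for the compact operator $K_*$ is the P\"oschl--Teller equation
\[
-\varphi_{tt}+4\varphi=12\lambda^{-1}\operatorname{sech}^2(t)\,\varphi .
\]
Its eigenvalues are $\lambda=12/(j(j+1))$ for $j=2,3,\dots$. They are simple, and the eigenfunctions have parity $(-1)^j$. Thus $I-K_*\ge\frac25$ on the even functions orthogonal to the leading eigenfunction. The resulting linear condition on $w$ is the same for $u$ and $\tilde u$. This completes the proof of Proposition~\ref{p:gap}.

\subsection{Uniqueness proof}

\begin{proof}[Proof of Theorem~\ref{t:main} (part (ii) and analyticity)]
Let $u,\tilde u$ be even profiles with the same speed $c\ge c_*$. Define
\[
q_m=\int_0^1f'(\theta r_m+(1-\theta)\tilde r_m)\,d\theta,\qquad \T=\sum a_m\A_mq_m\A_m,
\]
and let $Q$ be the quadratic form of $I-\T$. Because $f'$ is convex, $Q\ge\frac12(Q_u+Q_{\tilde u})$. So by Proposition~\ref{p:gap}, there is no two-dimensional subspace of $\Le$ on which $Q\le0$.

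Since $f(t)/t$ is strictly increasing and $tf'(t)>f(t)$ for $t>0$, we have $q_m(r_m+\tilde r_m)>f(r_m)+f(\tilde r_m)$. Therefore $Q(u+\tilde u)<0$. A nonzero even element of $\ker(I-\T)$ would span, together with $u+\tilde u$, a plane on which $Q\le0$. Hence $I-\T$ is injective on $\Le$. But $(I-\T)(u-\tilde u)=0$, so $u=\tilde u$.

In particular $\T=\T_u$. Thus $I-\T_u$ is injective on $\Le$ and has Morse index one there. Lemma~\ref{l:odd} accounts for the odd functions, and (ii) follows.

Now let $c>c_\alpha$. Then $I-\J$ is invertible. The operator $\T_u-\J$ is compact on $L^2$, since each $g'(r_m)$ vanishes at infinity and the series converges in norm. So $I-\T_u$ is Fredholm of index zero. For $c\ge c_*$ it is therefore invertible on $\Le$. It is also invertible on the even functions in $H^1$, because $\T_u$ maps $L^2$ into $H^1$. The right side of \eqref{e:main} is analytic in $(u,\tau)\in H^1\times\R$ where $\sup\A_1u<\beta$. The analytic implicit function theorem \cite[Sec.~3.3]{Be} gives a local analytic branch through each even profile. By uniqueness this branch is $\beta W_c$.
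\end{proof}

\section{Existence}\label{s:exist}

\subsection{Supersonic waves}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
For $\alpha=2$ and any $c>c_2=\pi$, Theorem~1.1 of \cite{IP24} provides a solution $x_j=j-U(j-ct)$ of \eqref{e:sys}, where $U(z)\in(-\frac12,\frac12)$ is determined by
\[
(c^2-\pi^2)(z-U)=\pi\tan\pi U .
\]
Here $0<U'<1$ and $U'$ is integrable, so this is a solitary wave. Fix $c_0>\max(\pi,c_*)$. By part (ii), there is exactly one even profile at $(\alpha,c)=(2,c_0)$, and it is a regular zero of
\[
\mathcal F(u;\alpha,c)=u-\sum a_m\A_mf(\A_mu).
\]
The map $\mathcal F$ is smooth in all its arguments on the open set where $u\in\Le$, $\sup\A_1u<\beta$ and $c>c_\alpha$. As in the preceding proof, its derivative in $u$ is Fredholm of index zero.

Join $(2,c_0)$ to the given parameters by a smooth path in the region $\alpha>1$, $c>c_\alpha$. By part (i) and Lemma~\ref{l:compact}, the nontrivial zeros of $\mathcal F$ along this path form a compact set. Fredholm maps are locally proper. So this set has a neighborhood whose closure avoids $u=0$, and on whose closure $\mathcal F$ is proper. Smale's degree modulo $2$ \cite{Sm} on this neighborhood is constant along the path. It equals $1$ at the start, so a profile exists at the end.
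\end{proof}

\subsection{Sonic waves}

\begin{proof}[Proof of Theorem~\ref{t:main} (existence in (iv))]
Fix $\alpha<\frac43$, and take a sequence of profiles with $c\downarrow c_\alpha$. Constants may depend on $\alpha$. By Lemma~\ref{l:compact}(i), $M$ stays away from $\beta$, so $g(r_m)\le Cr_m^2$. The same lemma gives a locally uniform limit that solves \eqref{e:main} with $c=c_\alpha$. It remains to bound $M$ from below and $\|u\|_2$ from above.

1. Let $\Theta(h)=1-\sinc^2(h/2)$. For $k>0$,
\[
\psi(k)\ge\tau\sum m^{-\alpha}\Theta(mk),\qquad \chi(k)=\frac\tau2\sum m^{-\alpha}\,mk\,\Theta'(mk).
\]
After division by $k^\mu$, the two series are Riemann sums. As $k\to0$ they converge to
\[
\int_0^\infty h^{-\alpha}\Theta\,dh\qquad\text{and}\qquad\int_0^\infty h^{-\mu}\Theta'\,dh=\mu\int_0^\infty h^{-\alpha}\Theta\,dh ,
\]
respectively. Since $\mu<\frac13$, there are $\nu<\frac16$ and $k_0>0$, independent of $c$, such that $\chi\le\nu\psi$ for $|k|\le k_0$. Choosing $R$ large in \eqref{e:poh} and using $s(0)\le CM^2$, we find
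\[
D\le C\int_{|k|>k_0}|\hat u|^2\,dk+CM^3 .
\]
The integral is at most $CM^2$, because $|k\hat u|\le\|u'\|_1\le4M$. Hence $D\le C$. By \eqref{e:psi}, the integral is also at most
\[
C\|s\|_2^2\le C\sum a_m\|g(r_m)\|_2^2\le CMD .
\]
Since $M^2\le CD$ by \eqref{e:sob}, we conclude that $D\le CMD$. Thus $M\ge1/C$.

2. Because $3\mu<1$, the function $1/\psi$ is bounded in $L^3(-1,1)$ uniformly in $c$. From $\hat u=\hat s/\psi$ and the Hausdorff--Young inequality,
\[
\|u\|_2\le C\|s\|_2+C\|s\|_{6/5}\le C+C\sup_m\|r_m\|_{12/5}^2 .
\]
Choose $p\in(\frac{12}5,3)$ with $p>2/(1-\mu)$. Then $\|r_m\|_p\le C$ by \eqref{e:sob} and step~1. Define $\theta$ by $\frac5{12}=\frac\theta2+\frac{1-\theta}p$, and note that $\theta<\frac12$ because $p<3$. Interpolation between $L^2$ and $L^p$ gives
\[
\|u\|_2\le C+C\|u\|_2^{2\theta}.
\]
So $\|u\|_2$ is bounded. The limit is therefore a nonzero element of $L^2$, and it is a profile with speed $c_\alpha$.
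\end{proof}

\end{document}
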